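\documentclass[english,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\begin{document}
\title{Globally optimal fingerprinting experiments: Precision limits for spin relaxation times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive limits on the fingerprinting of spin-1/2 relaxation times which hold for every pulse sequence and every field inhomogeneity. The Gram matrix of any $T_2$ dictionary is bounded by an explicit kernel, and the precisions on $T_1$ and $T_2$ obey a linear trade-off which feedback cannot overcome. For a long experiment on a homogeneous sample, we solve the $T_2$ problem exactly: the global optimum has a constant flip angle and a constant phase increment, both given in closed form. We also find the exact optimum among steady-state protocols for the joint estimation of $T_1$ and $T_2$. These protocols collect at most one quarter of the limiting information on $T_1$, whereas an explicit transient sequence collects more than 76\% of it under fast sampling.
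\end{abstract}

\section{Introduction}
Fingerprinting identifies a physical system by comparing its response to a control field with a dictionary of computed responses. In magnetic resonance, the method was introduced by Ma \emph{et al.}~\cite{ma} to measure the relaxation times $T_1$ and $T_2$. Its precision depends on the field. Ansel, Tesch, Glaser and Sugny~\cite{ansel} proposed the Optimal Fingerprinting Process (OFP), in which a gradient algorithm maximizes the mean distance $C_N$ between the normalized entries of the dictionary. They proved the geometric bound $C_N\le1$, which does not involve the spin dynamics. Other designs minimize the Cram\'er--Rao bound numerically, over transient sequences~\cite{zhao,hybrid,asslander}, steady-state protocols~\cite{su}, or both~\cite{leitao}. These problems are not convex, and the distance from the computed solutions to the global optimum is unknown, as Ref.~\cite{asslander} points out. Optimality under general controls has been studied for the signal amplitude~\cite{lapert}, but to our knowledge it has not been established for the precision on a relaxation time.

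In this paper we bound the performance of all sequences in the model of Ref.~\cite{ansel}, and we construct sequences which reach the bounds or come within a known factor of them. The proofs use dissipation inequalities in the sense of Willems~\cite{willems}. Their starting point is the balance of $|\vec M|^2$ which underlies the steady-state ellipsoid~\cite{ellipsoid}; we extend it to pairs of dictionary entries and to parameter derivatives. The sequences that we obtain belong to known families. The Ernst angle~\cite{ernst}, the steady-state signal~\cite{freeman}, variable flip angles~\cite{deoni}, and echo trains and the inversion null~\cite{carr} are classical. Phase-cycled steady states have been used to measure $T_2$~\cite{bieri}, and the closest protocol to our $T_2$ optimum is the phase-based one of Berendsen \emph{et al.}~\cite{berendsen}. The contributions of this paper are the limits, the optimal settings and the proofs of optimality. Control-independent limits are also known in quantum metrology (see, e.g., Ref.~\cite{gardner}), but they concern quantum measurement noise, whereas the noise here comes from the receiver.

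Section~\ref{sec2} defines the model and the figures of merit. Section~\ref{sec3} states the limits and the optimal sequences. Section~\ref{sec4} applies them to the settings of Ref.~\cite{ansel} and to broadened lines, and Sec.~\ref{conc} lists what remains open. The proofs are in Appendices~\ref{appa}, \ref{appb} and \ref{appc}. All numbers are evaluations of closed formulas.

\section{Theoretical framework}\label{sec2}
As in Ref.~\cite{ansel}, the field consists of $N_p$ $\delta$-pulses separated by a time $T$, and the signal is recorded just after each pulse. Set $E_j=e^{-T/T_j}$ and $E=\mathrm{diag}(E_2,E_2,E_1)$. For an isochromat starting from equilibrium, the Bloch equations give
\begin{equation}\label{bloch}
\vec M_1=R_1\vec e_z,\qquad \vec M_{k+1}=R_{k+1}\big[E\vec M_k+(1-E_1)\vec e_z\big].
\end{equation}
The rotation $R_k$ combines the free precession and the pulse. It may depend on the offset $\omega$, on the radio-frequency scaling $\alpha$ and on any applied gradient. The limits below allow arbitrary rotations.

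We write $m_k=M_{x,k}+iM_{y,k}$ and $z_k=M_{z,k}$. The fingerprint is $f=(\langle m_k\rangle)_{k\le N_p}$, where the brackets denote the average over isochromats. The scalar product is $(f,f')=\mathrm{Re}\sum_k\bar f_kf'_k$. The data are
\begin{equation}
g=\rho f+\epsilon\mathcal N,
\end{equation}
where the scale $\rho\neq0$ is unknown and the real and imaginary parts of the $\mathcal N_k$ are independent standard Gaussian variables. A sample is called homogeneous if it consists of one isochromat, with true values $\omega=0$ and $\alpha=1$.

The recognition process of OFP selects the entry $f_n$ which minimizes
\[
D[f_n,g]=\Big\Vert\frac{f_n}{\Vert f_n\Vert}-\frac{g}{\Vert g\Vert}\Big\Vert^2,
\]
and the field is designed to maximize $C_N=\frac1{2N^2}\sum_{n,l}\mu_{nl}D[f_n,f_l]$, with weights $\mu_{nl}\ge0$. Since $C_N$ ignores the size of the signals, it cannot by itself define a precision limit. For example, a $\pi$ pulse followed after a time $t$ by a $\pi/2$ pulse gives a signal proportional to $1-2e^{-t/T_1}$. With unit weights, two values of $T_1$ on either side of $t/\ln2$ give $C_2=1$, however close they are.

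The noise shows how to correct this. Suppose that entry $n$ is the true one and $\rho>0$. The recognition process prefers $l$ to $n$ when $(g,f_l/\Vert f_l\Vert-f_n/\Vert f_n\Vert)>0$. This has probability $Q(\rho\Vert f_n\Vert\sqrt{D[f_n,f_l]}/2\epsilon)$, where $Q$ is the Gaussian tail function. Multiplying the arguments of $Q$ for the two possible errors leads to the figure of merit
\begin{equation}
\widehat C_N=\frac1{2N^2}\sum_{n,l}\mu_{nl}\,\Vert f_n\Vert\,\Vert f_l\Vert\,D[f_n,f_l].
\end{equation}
It depends only on the Gram matrix $G_{nl}=(f_n,f_l)$.

For the curve-fitting stage, let $I_j$ be the squared distance from $T_j\,\partial f/\partial T_j$ to the real span of $f$ and of the derivatives of $f$ with respect to the other unknown parameters. The vector $if$ is included if the phase of $\rho$ is unknown. The Cram\'er--Rao inequality for a locally unbiased estimator reads
\begin{equation}\label{crb}
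\frac{\mathrm{Var}\,\widehat T_j}{T_j^2}\ge\frac{\epsilon^2}{|\rho|^2I_j}.
\end{equation}
We define the constants
\[
\Lambda=\frac{1-E_1}{1+E_1}=\tanh\frac T{2T_1},\qquad B=1+N_p\Lambda,\qquad h_j=\frac{T/T_j}{\sinh(T/T_j)},
\]
and the efficiencies
\begin{equation}\label{eta}
\eta_j=\frac{4(1-E_2^2)}{h_j^2\,N_p\Lambda}\,I_j .
\end{equation}
For $T\ll T_1,T_2$, this means $I_j\simeq\eta_jN_pT_2/(16T_1)$.

\section{Limits and optimal sequences in Nuclear Magnetic Resonance}\label{sec3}
A \emph{constant sequence} $(\theta,\phi)$ has a fixed flip angle $\theta$ and a fixed increment of the pulse phase. In the frame which follows this phase, $R_k$ is a rotation by $\phi+\omega T$ about $z$ followed by a rotation by $\alpha\theta$ about $y$. The change of frame affects neither the scalar products nor the noise. Terms written $O(\cdot)$ in this section refer to $N_p\to\infty$ at fixed $T$, $T_1$ and $T_2$.

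We first consider a dictionary of $N$ values of $T_2$, with a common $T_1$ and a common distribution of isochromats. Let $x_n=e^{-T/T_2(n)}$, and let
\[
K_{nl}=\frac1{1-x_nx_l}
\]
be the Szeg\H{o} kernel, which is the Gram matrix of free decays of unit amplitude.

\begin{theorem}\label{th1}
For every sequence and every inhomogeneity, the matrix $BK-G$ is positive semidefinite. Consequently,
\begin{equation}\label{Cbound}
\widehat C_N\le\frac B{N^2}\sum_{n,l}\mu_{nl}\Big(\sqrt{K_{nn}K_{ll}}-K_{nl}\Big).
\end{equation}
For a homogeneous sample, these bounds are sharp in the following senses.

(a) For $N=2$, the constant sequence with
\begin{equation}\label{pair}
\cos\theta=\frac{E_1+x_1x_2}{1+E_1x_1x_2},\qquad \cos\phi=\frac{x_1+x_2}{1+x_1x_2}
\end{equation}
gives $G=BK+O(1)$.

(b) For any $N$, one pulse of angle $\arccos E_1^L$ every $L$ samples gives
\[
\lim_{N_p\to\infty}\frac{G_{nl}}{BK_{nl}}=\frac{\tanh(LT/2T_1)}{L\tanh(T/2T_1)}\,\big[1-(x_nx_l)^L\big].
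\]
This tends to $1$ when $T_1\to\infty$ and $L\to\infty$ with $LT/T_1\to0$.
\end{theorem}

The theorem replaces $C_N\le1$ by a bound which contains the relaxation times and the duration of the experiment. Since it is a matrix inequality, it also bounds the norm of every real linear combination of entries, such as the difference between two multi-exponential models.

Our main result concerns the precision.

\begin{theorem}\label{th2}
For every sequence and every inhomogeneity,
\begin{equation}\label{main}
\eta_2\le1+\frac1{N_p\Lambda},\qquad \eta_1+\eta_2\le1+\frac2{N_p\Lambda}.
\end{equation}
This remains true if each pulse is chosen as a function of the earlier data.

For a homogeneous sample, define
\begin{equation}\label{opt}
\cos\theta_*=\frac{E_1+E_2^2}{1+E_1E_2^2},\qquad \cos\phi_*=\frac{2E_2}{1+E_2^2}.
\end{equation}
Apply $(\theta_*,\phi_*)$ for half of the experiment and $(\theta_*,-\phi_*)$ for the other half. Then $\eta_2=1+O(1/N_p)$, even if $T_1$, $\omega$, $\alpha$ and the complex scale $\rho$ are all treated as unknown.
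\end{theorem}

For a long experiment with $T\ll T_1,T_2$, the smallest Cram\'er--Rao bound over all sequences is therefore
\begin{equation}
\frac{\mathrm{Var}\,\widehat T_2}{T_2^2}\simeq\frac{16\,T_1}{T_2}\,\frac{\epsilon^2}{|\rho|^2N_p}.
\end{equation}
No numerical optimization can improve on Eq.~\eqref{opt} by more than a relative term $O(1/N_p)$. The information is carried by the phase difference between the two halves. As with any locally optimal design, the angles are computed from nominal relaxation times.

The second inequality in Eq.~\eqref{main} shows that the two relaxation times compete. In the optimized sequences of Ref.~\cite{asslander}, the second parameter came at almost no cost. This cannot persist at the global optimum of a long experiment, since $\eta_2\to1$ forces $\eta_1\to0$.

We next ask what transient fields contribute. A \emph{steady-state protocol} consists of a fixed number of constant sequences, each occupying a fixed fraction of the $N_p$ pulses.

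\begin{theorem}\label{th3}
For every steady-state protocol and every inhomogeneity, there is a $W\in[0,1]$ such that
\begin{equation}\label{front}
\eta_1\le W(1-W)+O(1/N_p),\qquad \eta_2\le1-W+O(1/N_p).
\end{equation}
For a homogeneous sample and any $W\in[0,1)$, both equalities hold for four equal blocks $(\theta_+,\pm\phi_*)$ and $(\theta_-,\pm\phi_*)$, where
\begin{equation}\label{thpm}
\cos\theta_\pm=\frac{\cos\theta_*\pm\sqrt W}{1\pm\sqrt W\cos\theta_*}.
\end{equation}
Here $T_1$, $T_2$, $\omega$ and the complex scale $\rho$ may all be unknown.
\end{theorem}

On this curve $\eta_1+\eta_2=1-W^2$. It is tangent to the general limit at $W=0$, so neither coefficient of the sum $\eta_1+\eta_2$ in Eq.~\eqref{main} can be increased. On the other hand, steady states give at most $\eta_1=1/4$.

To do better we use the \emph{null cycle}. Starting from $\vec M=0$, wait for a time $T_1\ln20$ and apply a $\pi$ pulse about $x$. Then wait for a time $T_1\ln(39/20)$, after which $\vec M=0$ again, and apply a pulse about $y$ of angle $\arccos(39^{-T_1/T_2})$. The delays are rounded to multiples of $T$ and the cycle is repeated. The nominal signal vanishes, but its derivative with respect to $T_1$ does not. The value of reading the signal near the origin of the Bloch ball was observed numerically in Ref.~\cite{asslander}.

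\begin{theorem}\label{th4}
Consider a homogeneous sample with $T_1$, $T_2$ and the complex scale $\rho$ unknown. Use the null cycle for a fraction $p\in(0,1)$ of the time, and the sequence of Theorem~\ref{th2} for the rest. For any ratio $T_1/T_2$, as $N_p\to\infty$ and then $T\to0$,
\begin{equation}
(\eta_1,\eta_2)\to(\kappa p,\,1-p),\qquad
\kappa=\frac8{\ln39}\Big(\ln\frac{39}{20}-\frac{\ln20}{39}\Big)^2=0.7627\ldots
\end{equation}
\end{theorem}

Taking $p$ close to $1$ brings the Cram\'er--Rao standard deviation of $T_1$ within 15\% of the general limit. The information is then more than three times that of any steady-state protocol. For joint estimation, the sum of the relative variances is proportional to $1/\eta_1+1/\eta_2$ in this regime. The results are collected below.

\begin{center}
\begin{tabular}{lccc}
\hline
Long experiment, $T\to0$ & $\sup\eta_2$ & $\sup\eta_1$ & $\inf(1/\eta_1+1/\eta_2)$\\
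\hline
Limit for all sequences & $1$ & $\le1$ & $\ge4$\\
Protocols of Theorem~\ref{th4} & $1$ & $0.76$ & $(1+\kappa^{-1/2})^2\simeq4.60$\\
Best steady-state protocol & $1$ & $1/4$ & $(1+\sqrt2)^2\simeq5.83$\\
\hline
\end{tabular}
\end{center}

\section{Experimental settings}\label{sec4}
The experiment of Ref.~\cite{ansel} has $T_1=87$~ms, $T_2=60.5$~ms, $T=10$~ms and $N_p=500$. Then $N_p\Lambda\simeq28.7$, and Theorem~\ref{th2} gives $I_2\le26.2$ for every field and every line shape. With $|\rho|=1$ and $\epsilon=0.01$, the standard deviation of $T_2$ is at least $0.118$~ms. For a narrow line, the optimal angles are $\theta_*\simeq11.1^\circ$ and $\phi_*\simeq9.4^\circ$.

The numerical example in Appendix~C of Ref.~\cite{ansel} has $T_1=300$~ms, $T_2=200$~ms, $T=10$~ms, $N_p=120$ and $\epsilon=0.05$. Theorem~\ref{th2} gives $I_1\le10.6$, hence a standard deviation of at least $4.6$~ms. The precision of $\pm0.05$~ms quoted there is below this limit. It therefore cannot be the single-shot standard deviation of a locally unbiased estimator with unknown scale in this noise model.

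In the experiment of Ref.~\cite{ansel}, $T_2$ could not be separated from the width of the offset distribution. Echoes are the standard remedy~\cite{carr}. The next result shows that they can be used with asymptotically no loss of precision. Consider a period of $L$ samples which starts with a pulse about $y$ of angle $\arccos E_1^L$. The next $2J$ pulses are $\pi$ pulses about $x$, and the remaining ones have zero amplitude. We take $L=\lceil(T_1/T)^{1/2}\rceil$ and $J=\lceil(T_1/T)^{1/4}\rceil$.

\begin{theorem}\label{th5}
Let $\alpha=1$, and let the offset distribution be arbitrary and unknown, as well as $T_1$ and $\rho$. With $\chi=\langle e^{i\omega T}\rangle$, this sequence satisfies
\begin{equation}\label{echo}
\liminf_{T_1\to\infty}\ \liminf_{N_p\to\infty}\ \eta_2\ \ge\ \frac{4E_2^2\,(1+E_2^2|\chi|^2)}{(1+E_2^2)^3}.
\end{equation}
The right-hand side tends to $1$ as $T\to0$.
\end{theorem}

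\section{Conclusion}\label{conc}
We have obtained limits on relaxation fingerprinting which hold for all pulse sequences. For long experiments on a homogeneous sample, they determine the global optimum for estimating $T_2$ and for separating two values of $T_2$, at every $T_1$, $T_2$ and $T$. A steady state is optimal for $T_2$, while transient fields provably gain a factor of at least three for $T_1$ under fast sampling.

Three questions remain open. The best efficiency for $T_1$ under fast sampling is only shown to lie between $\kappa$ and $1$. For dictionaries with more than two entries, and for broadened lines, we have shown that the limits are reached only when $T_2\ll T_1$. Finally, we have not determined the exact optimum for short experiments, where the initial polarization matters. In these cases, Eqs.~\eqref{Cbound} and \eqref{main} still bound how far a numerical design can be from the global optimum.

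\appendix

\section{A mathematical description of the limits}\label{appa}
We set
\[
w_k=z_k-\frac{E_1}{1+E_1},
\]
and define $\vec M_{N_p+1}$ by Eq.~\eqref{bloch} with any rotation. Sums over $k$ run from $1$ to $N_p$.

\subsection{The dictionary}
\begin{lemma}\label{balance}
Let two isochromats have the same rotations and the same $T_1$, with transverse factors $x$ and $x'$ in place of $E_2$. Then
\begin{equation}\label{bal}
\vec M_{k+1}\cdot\vec M'_{k+1}-\vec M_k\cdot\vec M'_k=\Lambda-(1-E_1^2)w_kw'_k-(1-xx')\,\mathrm{Re}(\bar m_km'_k).
\end{equation}
\end{lemma}
\begin{proof}
The rotation preserves scalar products, so only the relaxation contributes. Its transverse part gives the last term. Since $E_1z+1-E_1=E_1w+1/(1+E_1)$, its longitudinal part gives
\[
\Big(E_1w+\frac1{1+E_1}\Big)\Big(E_1w'+\frac1{1+E_1}\Big)-\Big(w+\frac{E_1}{1+E_1}\Big)\Big(w'+\frac{E_1}{1+E_1}\Big).
\]
The linear terms cancel, leaving $\Lambda-(1-E_1^2)ww'$.
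\end{proof}

Summing Eq.~\eqref{bal} for $x=x'=E_2$ and using $|\vec M_1|=1$, we get
\begin{equation}\label{budget}
(1-E_2^2)\sum_k|m_k|^2+(1-E_1^2)\sum_kw_k^2\le B.
\end{equation}

\begin{proof}[Proof of the bounds in Theorem~\ref{th1}]
Consider first one isochromat. All entries have the same $\vec M_1$, so summing Eq.~\eqref{bal} gives $(1-x_nx_l)G_{nl}=B-H_{nl}$, with
\[
H_{nl}=\vec M^{(n)}_{N_p+1}\cdot\vec M^{(l)}_{N_p+1}+(1-E_1^2)\sum_kw^{(n)}_kw^{(l)}_k.
\]
The matrix $H$ is a Gram matrix. For real $c_n$, expanding the geometric series yields
\[
c^t(BK-G)c=\sum_{j\ge0}\sum_{n,l}(c_nx_n^j)\,H_{nl}\,(c_lx_l^j)\ge0.
\]
Thus $\Vert\sum_nc_nf_n\Vert^2\le B\,c^tKc$. The squared norm is convex, so this inequality also holds after averaging over isochromats. Finally,
\[
\Vert f_n\Vert\Vert f_l\Vert D[f_n,f_l]=\inf_{s>0}\Vert sf_n-s^{-1}f_l\Vert^2\le2B\Big(\sqrt{K_{nn}K_{ll}}-K_{nl}\Big),
\]
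which proves Eq.~\eqref{Cbound}.
\end{proof}

\subsection{The precision}
We use the following identity, valid for $0<a<1$ and any vectors $s$ and $v$:
\begin{equation}\label{square}
a^2|s+v|^2-|s|^2=\frac{a^2|v|^2}{1-a^2}-(1-a^2)\Big|s-\frac{a^2v}{1-a^2}\Big|^2.
\end{equation}
Note also that $T_j\partial_{T_j}=(T/T_j)E_j\partial_{E_j}$ and $(T/T_j)E_j/(1-E_j^2)=h_j/2$.

\begin{proof}[Proof of the bounds in Theorem~\ref{th2}]
For one isochromat, let $\vec S=E_2\,\partial\vec M/\partial E_2$, with transverse part $s$. Then $\vec S_1=0$. Before the next rotation, $(s,S_z)$ is mapped to $(E_2(s+m),E_1S_z)$. Set $\lambda_2=E_2^2/(1-E_2^2)$. Equation~\eqref{square} gives
\[
|\vec S_{k+1}|^2-|\vec S_k|^2\le\lambda_2|m_k|^2-(1-E_2^2)|s_k-\lambda_2m_k|^2.
\]
Summing over $k$, we obtain
\begin{equation}\label{sens2}
\sum_k|s_k-\lambda_2m_k|^2\le\frac{E_2^2}{(1-E_2^2)^2}\sum_k|m_k|^2.
\end{equation}

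Next, let $\lambda_1=E_1/(1-E_1^2)$ and $\vec X=E_1\,\partial\vec M/\partial E_1+\lambda_1\vec M$, with transverse part $\xi$. Then $|\vec X_1|=\lambda_1$. Before the next rotation, $\xi$ is mapped to $E_2\xi$, and $X_z$ is mapped to
\[
E_1X_z+E_1(z-1)+\lambda_1(1-E_1)=E_1(X_z+w).
\]
Equation~\eqref{square} now gives
\[
|\vec X_{k+1}|^2-|\vec X_k|^2\le\frac{E_1^2}{1-E_1^2}\,w_k^2-(1-E_2^2)|\xi_k|^2,
\]
and therefore
\begin{equation}\label{sens1}
(1-E_2^2)\sum_k|\xi_k|^2\le\lambda_1^2\Big[1+(1-E_1^2)\sum_kw_k^2\Big].
\end{equation}

The numbers $\lambda_1$ and $\lambda_2$ depend neither on the isochromat nor on the pulses. The definition of $I_j$ and convexity thus give
\begin{equation}\label{Ij}
I_1\le\frac{T^2}{T_1^2}\Big\langle\sum_k|\xi_k|^2\Big\rangle,\qquad
I_2\le\frac{T^2}{T_2^2}\Big\langle\sum_k|s_k-\lambda_2m_k|^2\Big\rangle.
\end{equation}
With Eqs.~\eqref{eta}, \eqref{sens2} and \eqref{sens1}, this becomes
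\begin{equation}\label{two}
N_p\Lambda\,\eta_1\le1+(1-E_1^2)\Big\langle\sum_kw_k^2\Big\rangle,\qquad
N_p\Lambda\,\eta_2\le(1-E_2^2)\Big\langle\sum_k|m_k|^2\Big\rangle.
\end{equation}
Equation~\eqref{budget} then proves both inequalities in Eq.~\eqref{main}.

With feedback, the likelihood is a product of conditional Gaussian densities, and the rule for choosing the pulses does not depend on the true parameters. The Fisher matrix is the expectation of the Gram matrix of the derivatives, taken with the realized pulses held fixed. The quantity $I_j$ in Eq.~\eqref{crb} is the corresponding Schur complement. Equation~\eqref{Ij} therefore holds with an additional expectation over the data. Since Eqs.~\eqref{budget}, \eqref{sens2} and \eqref{sens1} hold for each realization, the conclusion is unchanged.
\end{proof}

\section{Construction of the optimal sequences}\label{appb}
\subsection{Periodic regimes}
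\begin{lemma}\label{transient}
Let a homogeneous sample be driven by a fixed number of periodic blocks, with lengths proportional to $N_p$. Then $G$ and $I_j$ differ by $O(1)$ from the values obtained by replacing the signal in each block by its periodic regime.
\end{lemma}
\begin{proof}
In a block, $\vec M$ and its first parameter derivatives obey a periodic affine recursion. Its linear part is block triangular, with diagonal blocks of norm $\max(E_1,E_2)<1$ at each step. The deviations from the periodic regime therefore lie in a fixed finite-dimensional space $\mathcal T$ of exponentially decaying sequences, with bounded coefficients. This proves the statement for $G$. It also gives the upper estimate for $I_j$, by using the minimizing combination of the periodic problem.

For the lower estimate, let $a$ be a periodic sequence on the block. Its scalar products with a fixed basis of $\mathcal T$ are $O(\max_k|a_k|)$. Its projection on $\mathcal T$ thus has squared norm at most $C\Vert a\Vert^2/N_p$, with $C$ independent of $a$. Hence $\Vert a+\tau\Vert^2\ge(1-C/N_p)\Vert a\Vert^2$ for all $\tau\in\mathcal T$. We apply this, block by block, to each combination of derivatives in the definition of $I_j$.
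\end{proof}

We also recall the steady-state formula~\cite{freeman} in the form needed here. Suppose that between two pulses of angle $\theta$ about $y$, the evolution is $m\mapsto re^{i\phi}m$ and $z\mapsto Az+b$, with $0\le r,A<1$. Let $m=u+iv$ and $z$ be the steady-state values just after a pulse. The pulse leaves $v$ unchanged, so $v=tu$, and the $x$-component just before the pulse is $qu$, where
\begin{equation}\label{tq}
t=\frac{r\sin\phi}{1-r\cos\phi},\qquad q=\frac{r(\cos\phi-r)}{1-r\cos\phi}.
\end{equation}
The remaining conditions are $qu=u\cos\theta-z\sin\theta$ and $Az+b=u\sin\theta+z\cos\theta$. Their solution is
\begin{equation}\label{uz}
u=\frac{b\sin\theta}{1+Aq-(A+q)\cos\theta},\qquad z=\frac{b(\cos\theta-q)}{1+Aq-(A+q)\cos\theta}.
\end{equation}
Two cases will be used. At the Ernst angle $\cos\theta=A$, for all $r$ and $\phi$,
\begin{equation}\label{ernstu}
u=\frac b{\sqrt{1-A^2}}.
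\end{equation}
For a constant sequence, $A=E_1$ and $b=1-E_1$, so
\begin{equation}\label{wc}
(1+E_1)w=\frac{\cos\theta-c}{1-c\cos\theta},\qquad c=\frac{E_1+q}{1+E_1q}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}(a) and (b)]
With the angle $\phi$ of Eq.~\eqref{pair}, Eq.~\eqref{tq} gives $q=x_1x_2$ both for $r=x_1$ and for $r=x_2$. Equation~\eqref{wc} then gives $w=0$ for both entries. In the steady state, the left-hand side of Eq.~\eqref{bal} vanishes, so $\mathrm{Re}(\bar m^{(n)}m^{(l)})=\Lambda K_{nl}$. Lemma~\ref{transient} proves (a).

For (b), take $\phi=0$, $A=E_1^L$ and $b=1-A$. Then $t=0$ and $u^2=\tanh(LT/2T_1)$ for every entry. The samples in one period are $ux_n^j$ for $0\le j<L$. Summing the geometric series gives the result.
\end{proof}

\subsection{Steady-state protocols}
For any constant rotation $R$, the steady state is $\vec M=(1-E_1)(1-RE)^{-1}R\vec e_z$. Differentiating its fixed-point equation gives
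\begin{equation}\label{dE1}
E_1\frac{\partial\vec M}{\partial E_1}=\frac{E_1(z-1)}{1-E_1}\,\vec M,\qquad\text{hence}\qquad\vec X=\lambda_1(1+E_1)\,w\,\vec M.
\end{equation}
Set $V=(1+E_1)^2w^2$. Equations~\eqref{bal} and \eqref{dE1} give
\begin{equation}\label{V}
(1-E_2^2)|m|^2=\Lambda(1-V),\qquad(1-E_2^2)|\xi|^2=\lambda_1^2\Lambda\,V(1-V).
\end{equation}
In particular, $0\le V\le1$.

\begin{proof}[Proof of Theorem~\ref{th3} and of the attainment in Theorem~\ref{th2}]
Let $W$ be the average of $V$ over blocks and isochromats. The transients decay at a rate which does not depend on the isochromat. The first inequality of Eq.~\eqref{Ij}, the second of Eq.~\eqref{two}, and Eq.~\eqref{V} therefore bound $\eta_1$ and $\eta_2$ by the averages of $V(1-V)$ and $1-V$, up to $O(1/N_p)$. Concavity of $V(1-V)$ proves Eq.~\eqref{front}.

Now consider the four blocks $(\theta_{\sigma'},\sigma\phi_*)$, with signs $\sigma,\sigma'=\pm1$. At $r=E_2$ and $\phi=\sigma\phi_*$, Eq.~\eqref{tq} gives
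\[
q=E_2^2,\qquad\frac{\partial q}{\partial r}=0,\qquad t=\sigma E_2,\qquad r\frac{\partial t}{\partial r}=\frac{1+E_2^2}{1-E_2^2}\,t.
\]
By Eqs.~\eqref{wc} and \eqref{thpm}, $(1+E_1)w=\sigma'\sqrt W$. All four blocks thus have the same value $|m|^2=\Lambda(1-W)/(1-E_2^2)$. Since $m=u(1+it)$, and $u$ depends on $r$ only through $q$, we find, using also Eq.~\eqref{dE1},
\begin{equation}\label{logder}
T_2\frac{\partial m}{\partial T_2}=\frac{h_2}2(E_2+i\sigma)\,m,\qquad
T_1\frac{\partial m}{\partial T_1}=\frac{h_1}2\big(\sigma'\sqrt W-1\big)\,m.
\end{equation}
The other derivatives are as follows. The complex scale gives $m$ and $im$. The ratio $\partial_\alpha m/m$ is real, because $t$ does not depend on $\theta$. Reversing $\phi$ conjugates $m$, so $\partial_\omega m/m$ has a real part which is odd in $\sigma$ and an imaginary part which is even in $\sigma$.

It follows that the vector equal to $i\sigma m$ in each block is orthogonal to the derivatives with respect to $\rho$, $T_1$, $\omega$ and $\alpha$. Projecting the $T_2$ derivative on it gives $I_2\ge N_ph_2^2|m|^2/4$ in the periodic regime, that is, $\eta_2\ge1-W$. For $W=0$, the four blocks reduce to the two blocks of Theorem~\ref{th2}.

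Likewise, the vector equal to $\sigma'm$ in each block is orthogonal to the derivatives with respect to $\rho$, $T_2$ and $\omega$. Projecting the $T_1$ derivative on it gives $\eta_1\ge W(1-W)$. Lemma~\ref{transient} completes the proof.
\end{proof}

\section{Inversion and echo sequences}\label{appc}
\begin{proof}[Proof of Theorem~\ref{th4}]
We first treat the null cycle with exact delays. In its periodic regime, $\vec M$ stays on the $z$-axis and vanishes at each readout pulse. This trajectory is a solution for every $T_2$, so $m=0$ and $\partial m/\partial T_2=0$.

Let $\vec Y=-T_1\,\partial\vec M/\partial T_1$, with the delays and angles held fixed, and measure the time $\tau$ in units of $T_1$. Between pulses, $dY_z/d\tau=1-z-Y_z$, and the transverse part of $\vec Y$ decays with the time constant $T_2$. Suppose that $\vec Y=(y,0,0)$ just after a readout pulse. Then $z=1-e^{-\tau}$ and $Y_z=\tau e^{-\tau}$. After the inversion, $z=-19/20$ and $Y_z=-(\ln20)/20$. A time $\tau'$ later,
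\[
z=1-\frac{39}{20}e^{-\tau'},\qquad Y_z=\Big(\frac{39}{20}\tau'-\frac{\ln20}{20}\Big)e^{-\tau'}.
\]
At $\tau'=\ln(39/20)$, we have $z=0$ and
\[
Y_z=Y_0:=\ln\frac{39}{20}-\frac{\ln20}{39}.
\]
The cycle lasts $T_1\ln39$. The inversion does not affect $Y_x$, which has decayed to $y\cos\theta$, where $\cos\theta=39^{-T_1/T_2}$. If $y=Y_0/\sin\theta$, the readout pulse maps $(y\cos\theta,0,Y_0)$ back to $(y,0,0)$. This is therefore the periodic regime of $\vec Y$. The time average of $Y_x^2$ is
\[
\frac{y^2(1-\cos^2\theta)\,T_2}{2T_1\ln39}=\kappa\,\frac{T_2}{16T_1}.
\]
The periodic regime is the fixed point of an affine contraction. Together with its parameter derivatives, it depends continuously on the two delays. As $T\to0$, the rounded delays converge to the exact ones, and the averages over samples converge to the time averages.

Consider now the mean square per sample of
\[
(a_0+ia_0')f+a_1T_1\partial_{T_1}f+a_2T_2\partial_{T_2}f
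\]
over the periodic regimes of the whole protocol, for real coefficients. In the two steady-state blocks, Eq.~\eqref{logder} applies with $W=0$, and $|m|^2\to T_2/(4T_1)$. The mean square thus converges, as $T\to0$, to
\[
\frac{T_2}{16T_1}\Big\{(1-p)\big[(2a_0-a_1+a_2)^2+4a_0'^2+a_2^2\big]+p\kappa a_1^2\Big\}.
\]
This form is positive definite, so its constrained minima converge as well. The minimum of the expression in braces is $p\kappa$ for $a_1=1$, and $1-p$ for $a_2=1$. Lemma~\ref{transient} and Eq.~\eqref{eta} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}]
One step of the echo train maps $m$ to $E_2e^{-i\omega T}\bar m$. Two steps map $m$ to $E_2^2m$, and $z$ to $E_1^2z-(1-E_1)^2$, for every offset. In each period, the even and the odd samples among the first $2J$ therefore have the forms $c_0E_2^{2j}$ and $c_1E_2^{2j}$, with $0\le j<J$. Changes of $\rho$, of $T_1$ or of the offset distribution only change the complex amplitudes $c_0$ and $c_1$.

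We obtain a lower bound on $I_2$ by discarding the other samples and treating these amplitudes as unknown in each period. With $\nu=E_2^4$, the contribution of one period is then
\[
4\frac{T^2}{T_2^2}\big(|c_0|^2+|c_1|^2\big)\Bigg[\sum_{j<J}j^2\nu^j-\frac{\big(\sum_{j<J}j\nu^j\big)^2}{\sum_{j<J}\nu^j}\Bigg].
\]
The bracket tends to $\nu/(1-\nu)^3$ as $J\to\infty$.

As $N_p\to\infty$, the amplitudes converge to their periodic values. Let $\delta=T/T_1\to0$. Equations~\eqref{tq} and \eqref{ernstu} apply to the full period, with $r=E_2^L$, $A=E_1^L$ and
\[
b=1-E_1^{L-2J}+O(J\delta^2)=L\delta\,(1+o(1)).
\]
Thus $u$ is the same for all offsets, and $u^2=L\Lambda\,(1+o(1))$. Moreover, $|t|\le r/(1-r)\to0$ uniformly in $\omega$. It follows that
\[
|c_0|^2+|c_1|^2=L\Lambda\,\big(1+E_2^2|\chi|^2+o(1)\big).
\]
There are $N_p/L$ periods. By Eq.~\eqref{eta}, the lower limit of $\eta_2$ is at least
\[
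\frac{(1-E_2^2)^3}{E_2^2}\cdot\frac{4E_2^4}{(1-E_2^4)^3}\,\big(1+E_2^2|\chi|^2\big),
\]
which is Eq.~\eqref{echo}. Finally, as $T\to0$, we have $E_2\to1$, and $\chi\to1$ by dominated convergence.
\end{proof}

\end{document}
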